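# Gaussian feedback capacity beyond rational spectra: duality, sharp convergence rates, and the optimality of pure feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Elia proved strong duality for a hierarchy of upper bounds on Gaussian feedback capacity, assuming a positive, rational, non-white noise spectrum. We extend the duality to all Paley–Wiener spectra, with explicit error bounds and codes. We determine the sharp convergence rate of their hierarchy, including the exact exponent for analytic spectra. We also settle Kim's assertion that some optimal input has no feedforward component. It holds for non-white spectra that are analytic except at one point. It fails for some positive $C^\infty$ spectra that are analytic except at two points.

## 1. Setting and previous results

We write $\int$ for the mean over the unit circle $\mathbb T$, and $z$ for the unit delay. Logarithms are natural. All functions have real Fourier coefficients $\hat f(k)$, so all integrals are real. The Hardy spaces are $\mathcal H^p$, and $\mathcal P_h$ is the space of polynomials of degree at most $h$.

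The noise spectrum satisfies $S,\log S\in L^1$. Its outer factor is $H$, with $|H|^2=S$ and $H(0)>0$. The power budget is $P>0$, and $A=\sqrt P+\|H\|_2$.

We use Kim's theorem [K] that the feedback capacity is
$$C=C(P)=\sup\ \frac12\int\log\frac{S_v+|1+Q|^2S}{S}.\tag{1}$$
The supremum is over feedforward spectra $S_v\ge0$ and polynomials $Q$ with $Q(0)=0$ and $\int(S_v+|Q|^2S)\le P$. Setting $S_v=0$ gives the *pure feedback* problem
$$\sup\Big\{\int\log|1+Q| :\ Q\text{ strictly causal},\ \int|Q|^2S\le P\Big\}.\tag{2}$$

The best previous results that I know, cited from memory, are as follows.

* **Kim [K]** gave optimality conditions for (1). He asserted that some optimizer has $S_v=0$. He deduced that (2) has maximum $C$, and that $n$-dimensional Schalkwijk–Kailath coding is optimal for ARMA($n$) noise. **Derpich and Østergaard [DO]** found a gap in the proof of this assertion. Formula (1) is unaffected.
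* **Li and Elia [LE]** introduced the relaxations
$$C_h=\sup\Big\{\int\log|1+Q|:\ \int|Q|^2S\le P,\ \ \hat Q(-n)=0\text{ for }0\le n\le h\Big\}.$$
Their main theorem gives an exact convex dual in $h+2$ variables when $S$ is positive, rational and non-white. They obtain $C_h\to C$ and convergent codes using Kim's assertion. They prove no rate, but observe exponential convergence numerically.
* **Liu and Han [LH]**, starting from (2), proved uniqueness of its maximizer for non-white noise and gave an iterative algorithm.
* **Gattami [G]** and **Sabag, Kostina and Hassibi [SKH]** expressed $C$ as a finite convex program for finite-dimensional state-space noise. The latter paper also treats MIMO channels and gives a capacity-achieving scheme for scalar channels.

I also recall recent work repairing Kim's assertion for state-space noise. I therefore claim no novelty for the rational cases of Theorems 3 and 4. To my knowledge, Theorem 2 is new even for rational spectra.

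## 2. New results

A *pair* is $(Y,G)\in L^1\times L^2$ with $Y\ge|G|^2$. In the notation of (1), $G=H(1+Q)$ and $S_v=Y-|G|^2$. Its rate and power are
$$J(Y)=\frac12\int\log\frac YS,\qquad \Pi(Y,G)=\int(Y-|G|^2)+\|G-H\|_2^2=\int Y-2\int G\bar H+\int S .$$

Let $V$ be a closed subspace of $\mathcal H^2$. A *$V$-pair* is a pair with $\int q(G-H)=0$ for all $q\in V$. Let $C_V(P)$ be the supremum of $J$ over $V$-pairs with $\Pi\le P$. For $V=\mathcal H^2$ the constraint says $G-H\in z\mathcal H^2$. We call these pairs *causal*, and check below that $C_{\mathcal H^2}=C$.

For $L>0$ and $q\in\mathcal H^2$, define
$$w=\bar H+q,\qquad T=\tfrac12\Big(|w|+\sqrt{|w|^2+4L}\Big),$$
$$D(L,q)=\int\Big(\log\frac{T}{|H|}+\frac{T^2}{2L}\Big)-1+\frac{P-\int S-2q(0)H(0)}{2L}.$$
Let $\sigma_h$ be the Fejér mean of degree $h$, and put $\delta_h=\|H-\sigma_hH\|_2$. Then $\delta_h\to0$.

**Theorem 1 (duality for every spectrum).**

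(a) The supremum $C_V$ is attained, and $C_V=\min_{L>0,\,q\in V}D(L,q)$. A $V$-pair is optimal if and only if $\Pi=P$ and, for some $L>0$ and $q\in V$,
$$Y=\max(L,|G|^2),\qquad \bar H+q=(1-L/Y)\,\bar G.\tag{3}$$
Every optimal pair satisfies (3) and $Y=T^2$ with every minimizer $(L,q)$.

(b) If $\dim V<\infty$, some optimal pair has $Y=|G|^2$. If $1/S\in L^1$, then $C_h$ is attained and
$$C_h=\min_{L>0,\ p\in\mathcal P_h}D(L,p/H),\qquad C_h\downarrow C.$$

(c) With no extra assumption on $S$,
$$C\le C_{\mathcal P_h}\le(1+2A\delta_h/P)\,C .$$

Under the substitution $\lambda=1/(2L)$, $\sum\eta_nz^n=p/L$, the program in (b) is the dual of Li and Elia. Thus Theorem 1 extends their main theorem.

**Theorem 2 (sharp rates).**

(a) Fix $P$, $s>0$, $1<r<\infty$ and $M>1$. Let $E_n(f)_r$ be the $L^r$ distance from $f$ to the trigonometric polynomials of degree at most $n$. Let $\mathcal S$ consist of the spectra with $1/M\le S\le M$ and $E_n(S)_r\le M(n+1)^{-s}$ for all $n\ge0$. There are $c,K>0$ such that
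$$c\,h^{-s}\le\sup_{S\in\mathcal S}(C_h-C)\le K h^{-s}\qquad(h\ge1).$$

(b) Let $S$ be positive, real-analytic and non-white. Let $(L,q)$ minimize $D$ for $V=\mathcal H^2$. Then $p=Hq$ has radius of convergence $\varrho\in(1,\infty]$, and
$$\limsup_{h\to\infty}\,(C_h-C)^{1/h}=\varrho^{-2}.$$
Moreover, take an optimal filter for $C_h$, keep its coefficients $1,\dots,h$, and rescale it to power $P$. The rates $\int\log|1+Q|$ of these causal filters converge to $C$ exponentially fast.

Part (b) proves the behaviour observed in [LE], with integrals evaluated exactly rather than on a grid.

**Theorem 3 (when pure feedback is optimal).**

(a) For every non-white $S$, the optimal causal pair is unique.

(b) If, in addition, $S$ is real-analytic on $\mathbb T$ with at most one point removed, this pair has $S_v=0$. Zeros of $S$ are allowed.

(c) Let $P>0$ and $0<\eta<1$. Every $C^\infty$ neighbourhood of the constant $1$ contains a positive non-white spectrum, real-analytic except at two points, whose unique optimizer satisfies
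$$\int S_v\ge(1-\eta)P,\qquad \int\log|1+Q|=0.$$
For this spectrum, no filter in (2) attains $C$.

Part (b) covers fractional Gaussian noise and fractional ARIMA noise. Part (c) shows that Kim's assertion is false in general, and that "one point" in (b) cannot be improved.

The value of (2) is nevertheless always correct. Define
$$\tau_n=\inf\big\{\|H-a/d\|_2:\ a,d\in\mathcal P_n,\ d\ne0\text{ on }|z|\le1\big\}\le\delta_n .$$
An *$n$-dimensional linear code* sends a message vector in at most $n$ initial time slots. Apart from this, it transmits only a fixed finite-impulse-response filtering of the past noise.

**Theorem 4 (codes for every spectrum).** For every $S$ and $n\ge1$, $n$-dimensional linear codes achieve every rate below
$$(1-4A\tau_n/P)\,C,$$
with doubly exponentially decaying error probability. Every rate below $(1-6A\delta_h/P)C$ is achieved by such a code built from a solution of the relaxation $V=\mathcal P_h$. The supremum (2) always equals $C$.

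## 3. Proof of Theorem 1

### Preliminaries

If $\Pi\le P$, the inequality $\|G\|_2\le\|H\|_2+\|G-H\|_2$ gives $\int Y\le A^2$. By Jensen's inequality, $C_V\le\log(A/H(0))$.

The $V$-pairs form a convex set, $J$ is concave, and $\Pi$ is affine. Hence $C_V$ is concave and nondecreasing in $P$, with $C_V(0)=0$. The pair $(S+P,H)$ shows that it is positive for $P>0$ and unbounded. So at each $P>0$ it is continuous and has a positive supergradient.

Clearly $C\le C_{\mathcal H^2}$. Conversely, take a causal pair with $\Pi\le P-2\epsilon$. By Beurling's theorem there are polynomials $Q_j$ with $Q_j(0)=0$ and $H(1+Q_j)\to G$ in $L^2$. Use them in (1) with $S_v=Y-|G|^2+\epsilon$. The powers tend to $\Pi+\epsilon$, and the rates tend to $J(Y+\epsilon)\ge J(Y)$. Continuity in $P$ gives $C_{\mathcal H^2}=C$.

### Part (a)

*Existence.* Put $t=\sqrt Y$. In the variables $(t,G)$, the feasible set is closed, bounded and convex in $L^2\times L^2$. The functional $\int\log t$ is concave. It is upper semicontinuous by Fatou's lemma applied to $t-\log t$. It is therefore weakly upper semicontinuous and attains its maximum.

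*An identity for the duality gap.* Put $\phi(x)=x-1-\log x\ge0$. Substituting $|w|=T-L/T$ and $\int qH=q(0)H(0)$ gives, for any pair with finite $J$,
$$
\begin{aligned}
&D(L,q)-J(Y)-\frac{P-\Pi}{2L}-\frac1L\int q(G-H)\\
&\qquad=\int\Big[\phi\Big(\frac tT\Big)+\frac{(t-T)^2}{2L}+\frac{t|w|-\operatorname{Re}(Gw)}{L}\Big].
\end{aligned}\tag{4}
$$
All three terms on the right are nonnegative. Thus $D(L,q)\ge C_V$ for $q\in V$.

The right side vanishes exactly when $t=T$ and $Gw=t|w|$. Considering the sets $w=0$ and $w\neq0$ separately shows that this is equivalent to (3). In particular, (3) and $\Pi=P$ imply that a $V$-pair is optimal. Identity (4) also exhibits $D$ as a maximum of affine functions of $(1/L,q/L)$, so it is convex in these variables.

*Existence of multipliers.* Let $(Y,G)$ be optimal, and let $1/(2L)$ be a supergradient of $C_V$ at $P$. Then $\Pi=P$, and the pair maximizes $J-\Pi/(2L)$ over all $V$-pairs.

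Pointwise maximization in $Y$ gives $Y=\max(L,|G|^2)$. Consequently $G$ maximizes
$$\int\psi(G)-\frac{\|G-H\|_2^2}{2L},\qquad \psi(g)=\frac12\log\max(L,|g|^2)-\frac{(L-|g|^2)_+}{2L},$$
subject to the linear constraints. The function $\psi$ is $C^1$, with bounded gradient $g/\max(L,|g|^2)$.

Differentiate in any direction $X\in L^2$ that annihilates $V$. This gives $\int Xq=0$ for $q:=(1-L/Y)\bar G-\bar H$. Since $V$ is closed, $q\in V$. So (3) holds and $D(L,q)=C_V$.

Applying (4) to any optimal pair and any minimizer now proves the last statement of (a).

We record two consequences:
$$Gw=Y-L,\qquad \frac{P}{2C_V}\le L\le A^2.\tag{5}$$
The upper bound follows from $L\le Y$. The lower bound is (4) for the pair $(S,H)$.

### Part (b)

Fix an optimal pair $(t^2,G_0)$. The set of $G$ for which $(t^2,G)$ is a $V$-pair and $\int G\bar H=\int G_0\bar H$ is convex and weakly compact. Let $G$ be an extreme point.

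Suppose $|G|\le t-\epsilon$ on a conjugation-invariant set of positive measure. There are only finitely many linear constraints. So some nonzero $X$ supported on that set, with $|X|\le\epsilon$, annihilates them all. Then $G\pm X$ contradicts extremality. Hence $|G|=t$.

If $1/S\in L^1$, then $1/H$ is an outer function in $\mathcal H^2$. For $V=\mathcal P_h/H$ and $Q=G/H-1$, the constraints are those of $C_h$. Thus $C_h=C_V$. (Li and Elia also allow complex coefficients and constrain their real parts. Taking real parts in (4) shows that the value is the same.)

For convergence, let $(t^2,G)$ and $(L,q)$ be optimal for $\mathcal H^2$. For any $V$ and $q'\in V$, put $e=q'-q$. We claim that
$$0\le C_V-C\le\frac1L\int\Big[\frac32|e|^2+t\min\Big(2|e|,\frac{|e|^2}{2|w|}\Big)\Big].\tag{6}$$

Apply (4) to $(t^2,G)$ and $(L,q')$, and write $T'$ for the corresponding $T$. Since $T$ is a 1-Lipschitz function of $|w|$, we have $|T'-t|\le|e|$. Also $\phi(x)\le(x-1)^2/x$ and $tT'\ge L$. These facts bound the first two terms.

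For the third term, $Gw=t|w|$ gives $t|w+e|-\operatorname{Re}(G(w+e))\le2t|e|$. Where $w\ne0$, the other bound follows from
$$|a+\zeta|-\operatorname{Re}(a+\zeta)\le\frac{|\zeta|^2}{2a}\qquad(a>0),$$
with $a=|w|$ and $\zeta=Ge/t$. This proves (6).

By Beurling's theorem, $\bigcup_h\mathcal P_h/H$ is dense in $\mathcal H^2$. So (6) gives $C_h\downarrow C$.

### Part (c)

Let $(Y,G)$ be optimal for $\mathcal P_h$. Then $\sigma_hG$ is a polynomial with constant term $H(0)$. The Fejér kernel is a probability density, so
$$\sigma_hY\ge|\sigma_hG|^2,\qquad \log\sigma_hY\ge\sigma_h\log Y.$$
Thus $(\sigma_hY,\sigma_hG)$ is a causal pair, and
$$J(\sigma_hY)\ge C_{\mathcal P_h},\qquad \Pi(\sigma_hY,\sigma_hG)=P+2\int G\,\overline{(H-\sigma_hH)}\le P+2A\delta_h.\tag{7}$$
Concavity gives $C(P+2A\delta_h)\le(1+2A\delta_h/P)C(P)$. ∎

## 4. Proof of Theorem 2

Let $(Y,G)$ and $(L,q)$ be optimal for $\mathcal H^2$. Put
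$$t=\sqrt Y,\qquad F=G/H,\qquad p=Hq,\qquad \nu=S(1-L/Y).$$
Equations (3) and (5) become
$$Y-L=FS+Fp,\qquad \bar p=\nu F-S.\tag{8}$$

Let $N_n$ be the projection onto frequencies below $-n$. By M. Riesz's theorem, it is bounded on $L^k$ for $1<k<\infty$, uniformly in $n$. Since $F\in\mathcal H^2$, every trigonometric polynomial $g_n$ of degree at most $n$ satisfies
$$N_n(Fg)=N_n\big(F(g-g_n)\big).\tag{9}$$
This lets us transfer smoothness from $S$ to $Y$, and then to $p$, without knowing any smoothness of $F$.

### Part (a): upper bound

The space $B^s_r$ with norm $\|f\|_r+\sup_n(n+1)^sE_n(f)_r$ is the Besov space $B^s_{r,\infty}$. We use two standard facts [DL, BCD].

* For $s<1$, it is characterized by an $L^r$ modulus of continuity of order $s$. So Lipschitz functions of finitely many of its elements belong to it.
* For $s>1/r$, it is an algebra embedded in $L^\infty$. Composing its real-valued elements with a fixed smooth function maps bounded sets to bounded sets.

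All bounds below are uniform over $\mathcal S$. By (5), $L$ is bounded above and away from zero.

Since $Fp\in\mathcal H^1$ and $Y$ is real, (8) gives
$$Y=\int Y+2\operatorname{Re}N_0(FS).$$
So a bound on $\|F\|_k$ gives one on $\|Y\|_k$. Because $|F|^2\le MY$, this gives a bound on $\|F\|_{2k}$. Starting at $k=2$, we bound $F$, $Y$ and, by (8), $p$ in every $L^k$ with $k<\infty$.

Fix $r>r_1>r_2>1$. By (8), (9) and Hölder's inequality,
$$E_n(Y)_{r_1}\le2\|N_n(FS)\|_{r_1}\le K E_n(S)_r .$$
Thus $Y$ is bounded in $B^s_{r_1}$.

The same holds for $\nu$. If $s<1$, use that $x(1-L/y)$ is Lipschitz on $[1/M,M]\times[L,\infty)$. If $s\ge1$, use the second fact above and $Y\ge L$.

Let $p_h$ be the Taylor polynomial of $p$ of degree $h$. By (8) and (9) again,
$$\|p-p_h\|_{r_2}=\|N_h\bar p\|_{r_2}\le K\big(E_h(\nu)_{r_1}+E_h(S)_r\big)\le K'h^{-s}.$$
Use $e=(p_h-p)/H$ in (6). Both $e$ and $t$ are bounded in the space dual to $L^{r_2}$. Hölder's inequality gives $C_h-C\le K''h^{-s}$.

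### Part (a): lower bound

Take $m=h+1$ and $H=1+\epsilon z^m$, where $\epsilon=\epsilon_0m^{-s}$. For small fixed $\epsilon_0$, this spectrum lies in $\mathcal S$. Put $a=\sqrt{1+P}$. The $O$-constants below depend only on $P$.

First we bound $y=e^C$ from above. Write $G=RB$, where $R$ is outer, $|R|^2=Y$ and $R(0)=y$. Then $\|B\|_\infty\le1$ and $B(0)=1/y$.

Wiener's inequality $|\hat B(m)|\le1-B(0)^2$ gives $\hat G(m)\le y-1/y+x$, where $x=\|R-y\|_2$. Hence
$$P=y^2+x^2-1+\epsilon^2-2\epsilon\hat G(m)\ge y^2-1-2\epsilon(y-1/y)+(x-\epsilon)^2 .$$
It follows that
$$e^C\le a+\epsilon(1-a^{-2})+O(\epsilon^2).\tag{10}$$

Next we bound $C_h$ from below. For a free parameter $y>1$, let $\chi(e^{i\theta})$ equal $1$ for $|\theta|<\frac\pi2(1+1/y)$, and $-1$ on the rest of the circle. Then $\int\chi=1/y$.

The filter $Q=y\chi(z^m)-1$ has mean zero, and all its frequencies are multiples of $m$. So it meets the linear constraints of $C_h$. Its rate is $\log y$, and its power is
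$$(1+\epsilon^2)(y^2-1)-\frac{8\epsilon y}{\pi}\cos\frac{\pi}{2y}.$$
Choosing $y$ near $a$ to make this equal to $P$ gives
$$e^{C_h}\ge a+\frac{4\epsilon}\pi\cos\frac\pi{2a}-O(\epsilon^2).\tag{11}$$

The function
$$\frac{\cos(\pi b/2)}{1-b^2}=\prod_{k\ge1}\Big(1-\frac{b^2}{(2k+1)^2}\Big)$$
decreases strictly to $\pi/4$ as $b$ increases from $0$ to $1$. Taking $b=1/a$ shows that the coefficient of $\epsilon$ in (11) exceeds that in (10). For small $\epsilon_0$ we obtain $C_h-C\ge c'\epsilon\ge ch^{-s}$.

### Part (b)

*Analyticity.* Here $H$ is holomorphic and zero-free near the closed disc. By (5) and (3), for $n\ge1$,
$$\hat Y(-n)=\sum_{k\ge0}\hat G(k)\hat H(k+n),\qquad \hat q(n)=-L\sum_{k\ge0}\hat G(k)\,\widehat{(1/Y)}(-k-n).$$
The first formula shows that the coefficients of $Y$ decay exponentially, so $Y$ is real-analytic. So is $1/Y$, because $Y\ge L$. The second formula then shows that $q$ is holomorphic near the closed disc. Thus $\varrho>1$.

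The function $w$ is real-analytic. It is not identically zero, since otherwise $\bar H\in\mathcal H^2$ and $S$ is white. So $w$ has finitely many zeros on $\mathbb T$, and $Y=|G|^2$ by (3).

The function $G=(Y-L)/w$ is meromorphic near $\mathbb T$ and bounded on $\mathbb T$. Hence $G$ is holomorphic near the closed disc, with $|G|^2\ge L$ on $\mathbb T$. Since $F(0)=1$ and $\int\log|F|=C>0$, Jensen's formula shows that $G$ has a zero in the disc. In particular,
$$N_0(1/G)\ne0.\tag{12}$$

*Upper bound.* Let $\omega$ be the monic polynomial whose zeros are those of $w$ on $\mathbb T$, with multiplicity. It has real coefficients, and $|\omega|\le K|w|$ on $\mathbb T$.

Write $p=p_*+\omega f$, where $p_*$ is a polynomial of degree below $\deg\omega$ and $f$ is holomorphic in $|z|<\varrho$. Truncating $f$ at degree $h-\deg\omega$ gives $p^{(h)}\in\mathcal P_h$. For each $1<\varrho_1<\varrho$,
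$$|p^{(h)}-p|\le K|\omega|\varrho_1^{-h}\quad\text{on }\mathbb T.$$
The quadratic alternative in (6) gives $C_h-C\le K'\varrho_1^{-2h}$.

*Lower bound.* Put $\Delta=C_h-C$. Let $(L',q')$ be a minimizer at level $h$, with associated functions $w',T'$. Set $u=G/t$, which is unimodular, and $g=|w'|-\operatorname{Re}(uw')$. Since $L'\le A^2$, identity (4) gives
$$\|T'-t\|_2^2+\int tg\le K\Delta.\tag{13}$$

Let $x=\big|uw'-|w'|\big|$. Then $g\le x$ and $|w'|\le T'$, so
$$x^2=2|w'|g\le2tg+2|T'-t|x.$$
Therefore $x^2\le4tg+4(T'-t)^2$. Also, from $|w'|=T'-L'/T'$,
$$\big||w'|-(t-L'/t)\big|\le\big(1+\sqrt{L'/L}\big)|T'-t|.$$

Together with (13), these bounds give $w'=\bar G-L'/G+O(\sqrt\Delta)$ in $L^2$. Since $w=\bar G-L/G$,
$$q'-q=(L-L')/G+O(\sqrt\Delta).$$
Apply $N_0$, which annihilates the left side. By (12), $|L-L'|=O(\sqrt\Delta)$. Hence
$$\|q'-q\|_2=O(\sqrt\Delta).\tag{14}$$

Since $Hq'\in\mathcal P_h$, we get $\sum_{n>h}\hat p(n)^2\le K\Delta$. The Cauchy–Hadamard formula now gives $\limsup\Delta^{1/h}\ge\varrho^{-2}$.

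*The truncated filters.* Let $G'$ be optimal at level $h$. By Theorem 1(a), $|G'|\le T'$, and $G'=T'\overline{w'}/|w'|$ where $w'\ne0$. Thus
$$|G'-G|\le|T'-t|+2t\min\big(1,|q'-q|/|w|\big).$$
Choose $0<\gamma\le1/2$ with $|w|^{-4\gamma}\in L^1$. Using $\min(1,x)\le x^\gamma$, Cauchy–Schwarz, (13) and (14), we obtain $\|G'-G\|_2=O(\Delta^{\gamma/2})$.

The filter $F-1$ has exponentially decaying coefficients and power exactly $P$. So, if $Q_h$ is the truncated and rescaled filter and $f_h=1+Q_h$, then $\|f_h-F\|_2$ decays exponentially.

Choose $r_0<1$ so that all $k$ zeros of $F$ in the disc lie in $|z|<r_0$. For large $h$, Rouché's theorem gives $f_h$ exactly $k$ zeros there. By Jensen's formula,
$$\int\log|f_h|\ge\int\log|f_h(r_0z)|+k\log(1/r_0).$$
For $F$, this is an equality with value $C$. Since $F$ has no zeros on $|z|=r_0$, the right side is at least $C-K\|f_h-F\|_2$. Finally, $\int\log|f_h|\le C$ by (1). ∎

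**Example.** Let $H=1+\alpha z$ with $0<\alpha<1$. Kim's MA(1) formula [K06] says that $x=e^{-C}$ solves $Px^2=(1-x^2)(1-\alpha x)^2$. The function
$$G=\frac{(1+\alpha x^2z)(x+z)}{x(1+xz)},$$
with $Y=|G|^2$, has power $P$ and rate $C$, so it is optimal. Then $q=G(1/z)-H(1/z)-L/G(z)$, and the only finite pole of $Hq$ is $-1/(\alpha x^2)$. Hence
$$\limsup\,(C_h-C)^{1/h}=\alpha^2e^{-4C}.$$
For the example $\alpha=0.4$, $P=10$ of [LE], this is about $8.7\times10^{-4}$.

## 5. Proof of Theorem 3

**(a)** Fix a minimizer $(L,q)$. Since $S$ is non-white, $\bar H\notin\mathcal H^2$. So $w\ne0$ on a set of positive measure. Every optimizer has $Y=T^2$, and has $G=T\bar w/|w|$ on that set. A function in $\mathcal H^2$ is determined by its values on a set of positive measure. (This is the classical uniqueness argument for dual extremal problems in Hardy spaces.)

**(b)** Let $\Gamma$ be the circle with the exceptional point removed. Each point of $\Gamma$ is the centre of a small disc $U$ to which $S$ extends holomorphically. The function $S+Hq$ is holomorphic in $U\cap\{|z|<1\}$, with nontangential boundary values $Hw$ on $U\cap\mathbb T$.

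By the Luzin–Privalov theorem, this function vanishes identically if these boundary values vanish on a set of positive measure. So on $U\cap\mathbb T$, either $w=0$ almost everywhere or $w\neq0$ almost everywhere.

Since $\Gamma$ is connected, the same alternative holds throughout $\Gamma$. The first was excluded in (a). Hence $w\ne0$ almost everywhere, and (3) gives $Y=|G|^2$.

**(c)** We choose the optimizer first, and then solve (3) for the noise.

Put $b=(1+P)^{-1/2}$. For small $\alpha>0$, define
$$u_+(\theta)=\exp\frac{-1}{\cos\theta-\cos\alpha}\quad(|\theta|<\alpha),$$
$$u_-(\theta)=\kappa\exp\frac{-\alpha}{\cos\alpha-\cos\theta}\quad(\alpha<|\theta|\le\pi),$$
and extend each by zero. Choose $\kappa$ so that $\int u_-=\log(1/b)$. Both functions are even, smooth, and analytic except at $\pm\alpha$.

As $\alpha\to0$, $u_-\to\log(1/b)$ boundedly almost everywhere. We may therefore fix $\alpha$ with
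$$\int(1-e^{-2u_-})>(1-\eta)(1-b^2).\tag{15}$$

For $\epsilon>0$, let $G$ be the outer function with $\log|G|=\epsilon u_+-u_-$ and $G(0)>0$. Let $\mathsf P_+$ be the projection onto strictly positive frequencies. Define
$$Y=\max(1,|G|^2)=e^{2\epsilon u_+},\qquad H=G(0)+\mathsf P_+\big[(1-1/Y)G\big].$$

The projection $\mathsf P_+$ is continuous on $C^\infty(\mathbb T)$. It also preserves real-analyticity on an open arc, as one sees by moving the contour in the Cauchy integral. So $G$ and $H$ are smooth on $\mathbb T$, and analytic except at $e^{\pm i\alpha}$.

As $\epsilon\to0$, $H\to b$ in $C^\infty$. For small $\epsilon$, $H$ is therefore zero-free on the closed disc. It is then the outer factor of the positive spectrum $S:=|H|^2$.

This spectrum is non-white. Otherwise $H$ would be constant, and $(1-1/Y)\bar G$ would belong to $\mathcal H^2$. That is impossible, because this function vanishes on one arc and not on the other.

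By construction, $G(0)=H(0)$ and $q:=(1-1/Y)\bar G-\bar H\in\mathcal H^2$. So $(Y,G)$ is causal and satisfies (3) with $L=1$. By Theorem 1(a) and part (a), it is the unique optimizer at power $P_\epsilon:=\Pi(Y,G)$.

Its feedforward spectrum is $S_v=1-e^{-2u_-}$, while
$$P_\epsilon\to1-2b^2+b^2=1-b^2.$$
By (15), $\int S_v>(1-\eta)P_\epsilon$ for small $\epsilon$. The function $1+Q=G/H$ is outer and equals $1$ at the origin, so $\int\log|1+Q|=0$.

Finally, multiply $S$, $Y$ and $L$ by $P/P_\epsilon$, and multiply $H$, $G$ and $q$ by its square root. This preserves (3) and makes the power exactly $P$. Since $P/P_\epsilon\to b^{-2}$, the rescaled spectra tend to $1$ in $C^\infty$. ∎

## 6. Proof of Theorem 4

We use the Pick–Carathéodory–Fejér theorem in the following form [Sa]. If $\Theta$ is a Blaschke product of degree $n+1$, each coset of $\Theta\mathcal H^\infty$ in $\mathcal H^\infty$ has a unique element of least norm. That element is a constant times a Blaschke product of degree at most $n$. By uniqueness, it has real coefficients when the data do.

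**Lemma.** Let $(Y,G)$ be a causal pair with $J(Y)>0$. Let $n\ge1$ and $\epsilon>0$. There is a polynomial $Q$ with $Q(0)=0$ and
$$\int|Q|^2S\le\Pi(Y,G)+4\tau_n\Big(\int Y\Big)^{1/2}+\epsilon,$$
such that $1+Q$ vanishes on a conjugation-invariant set of $k\le n$ distinct points $z_j$ of the open disc, with
$$\sum_j\log(1/|z_j|)\ge J(Y)-\epsilon.$$

*Proof.* Write $G=RB$, with $R$ outer, $|R|^2=Y$ and $R(0)>0$. Then $\|B\|_\infty\le1$ and $B(0)=e^{-J(Y)}$.

Take $H_n=a/d$ nearly attaining $\tau_n$, and set
$$\Theta(z)=z^{n+1}d(1/z)/d(z).$$
This is a Blaschke product of degree $n+1$. It satisfies $\Theta(0)=0$ and $\Theta\bar H_n\in z\mathcal H^\infty$. Hence the functionals $f\mapsto f(0)$ and $\Lambda(f)=\int Rf\bar H_n$ are well defined on $\mathcal H^\infty/\Theta\mathcal H^\infty$, which has dimension $n+1\ge2$.

The coset of $B$ has norm at most $1$. Move it along a line on which $f(0)$ is constant, in a direction in which $\Lambda$ does not decrease, until its norm is $1$. The interpolation theorem gives a Blaschke product $B'$ of degree at most $n$ with
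$$B'(0)=B(0),\qquad \Lambda(B')\ge\Lambda(B).$$

Put $G'=RB'$. Then $|G'|^2=Y$ and $G'(0)=H(0)$. Moreover,
$$
\begin{aligned}
\|G'-H\|_2^2-\Pi(Y,G)&=2\int R(B-B')\bar H\\
&\le2\int R(B-B')\overline{(H-H_n)}\le4\|R\|_2\|H-H_n\|_2 .
\end{aligned}
$$
The zeros $z_j$ of $B'$ satisfy $\prod|z_j|=e^{-J(Y)}$.

Write $G'=\omega g$, where $\omega=\prod(1-z/z_j)$. Then $g\in\mathcal H^2$ and $g(0)=H(0)$. By Beurling's theorem, approximate $g$ in $L^2$ by $Hf$, where $f$ is a polynomial with $f(0)=1$. Perturb $\omega$ slightly to a real polynomial $\tilde\omega$ of the same degree, with distinct zeros and $\tilde\omega(0)=1$. Then $Q=\tilde\omega f-1$ has the required properties. ∎

**Choice of filter.** We may assume that the rate bounds in the theorem are positive. Apply the lemma to the optimizer at budget $P_0=P-4A\tau_n-2\epsilon$. The resulting filter has power below $P$. By concavity,
$$\sum_j\log(1/|z_j|)\ge C(P_0)-\epsilon\ge(P_0/P)\,C-\epsilon.\tag{16}$$

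Alternatively, solve the relaxation $V=\mathcal P_h$ at budget $P_0=P-6A\delta_h-2\epsilon$. Apply the lemma with $n=h$ to the causal pair in (7). Since $\tau_h\le\delta_h$, the power is again below $P$, and (16) holds with this $P_0$.

By Jensen's formula, $\int\log|1+Q|\ge\sum_j\log(1/|z_j|)$. Since $\tau_n\to0$, the supremum (2) equals $C$.

**The code.** This last step is the Schalkwijk–Kailath idea [SK], as developed by Elia [E] and Kim [K].

A real polynomial $\mu$ of degree below $k$ is determined linearly by $k$ real coordinates. These are $\mu(z_j)$ for real $z_j$, and the real and imaginary parts of $\mu(z_j)$ for each conjugate pair. For block length $\ell$, let each coordinate range over a grid in $[0,1]$ with spacing $|z_j|^{(1-\epsilon)\ell}$. These polynomials are the messages. The rate is at least $(1-\epsilon)\sum_j\log(1/|z_j|)$.

Through feedback, the encoder knows the past noise samples $\xi_0,\dots,\xi_{i-1}$ at time $i$. It sends
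$$x_i=\hat\mu(i)+\sum_{m=1}^{i}\hat Q(m)\,\xi_{i-m}.$$
For $i\ge\max(k,\deg Q)$, we have $\mathbb E x_i^2=\int|Q|^2S<P$. The earlier symbols have bounded power. So the average power constraint holds for large $\ell$.

If transmission continued forever, the outputs $y_i=x_i+\xi_i$ would satisfy, almost surely for $|z|<1$,
$$\sum_{i\ge0}y_iz^i=\mu(z)+(1+Q(z))\sum_{i\ge0}\xi_iz^i .$$
At $z=z_j$ the right side is $\mu(z_j)$.

The decoder computes $\sum_{i<\ell}y_iz_j^i$ and rounds to the grid. Before rounding, its error is the tail of the series. Each coordinate of this tail is a centred Gaussian variable with standard deviation $O(|z_j|^\ell)$. The error probability is therefore at most
$$2k\exp(-c\beta^\ell),\qquad \beta=\min_j|z_j|^{-2\epsilon}>1,$$
for some $c>0$. Taking $\epsilon$ small completes the proof. ∎
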